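\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\hf}{\tfrac12}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}

\title{THE INTEGRAL OF HARDY'S FUNCTION WITHOUT SADDLE POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy's function, gamma-function, residue theorem}
\subjclass{11M06}

\begin{document}

\begin{abstract}
Ivi\'c's bound for the integral of Hardy's function $Z(t)$ is derived, in the form
$$
\int_0^T Z(t)\dd t=O(T^{1/4}\log T),
$$
from Stirling's formula, the convexity bound for $\zeta(s)$ and the residue theorem alone.
\end{abstract}

\maketitle

Write $s=\sigma+it$, and let $\zeta(s)=\chi(s)\zeta(1-s)$ be the functional equation of the Riemann zeta-function. This note concerns Hardy's function
\begin{equation}
Z(t)=\chi^{-1/2}(\hf+it)\,\zeta(\hf+it),\qquad
\chi(s)=2^s\pi^{s-1}\sin(\hf\pi s)\Gamma(1-s),
\tag{1}
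\end{equation}
where the square root is continuous in $t$ and equals $1$ at $t=0$. It is real and has modulus $|\zeta(\hf+it)|$, so its integral measures how well its positive and negative values balance. Ivi\'c [4] showed that the integral over $[0,T]$ is $O_\varepsilon(T^{1/4+\varepsilon})$, by means of a smoothed approximate functional equation and the saddle point method. The proof given here needs neither of these, nor any derivative test for exponential integrals. After one change of contour to the left and one to the right, every integral is estimated by absolute values.

\medskip
THEOREM. {\it For $T\ge2$,
\begin{equation}
\int_0^T Z(t)\dd t=O(T^{1/4}\log T).
\tag{2}
\end{equation}
In particular, the integral is $O_\varepsilon(T^{1/4+\varepsilon})$ for every $\varepsilon>0$.}

\medskip
{\bf Proof}. All implied constants are absolute, and we may suppose that $T\ge100$. Two classical facts will be used. The first is Stirling's formula
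\begin{equation}
\log\Gamma(w)=(w-\hf)\log w-w+\hf\log2\pi+O(1/|w|)
\qquad(\operatorname{Re}w\ge\hf),
\tag{3}
\end{equation}
along with its usual form for $\chi$ (see [10, \S4.17]),
\begin{equation}
\chi^{-1/2}(\hf+it)=\ee^{-\pi i/8}\Bigl(\frac t{2\pi\ee}\Bigr)^{it/2}
\bigl(1+O(1/t)\bigr)\qquad(t\ge2).
\tag{4}
\end{equation}
The second is the convexity bound (see [3, Chapter 1])
\begin{equation}
\zeta(s)\ll\bigl(1+|t|^{(1-\sigma)/2}\bigr)\log|t|
\qquad(\hf\le\sigma\le2,\ |t|\ge2).
\tag{5}
\end{equation}

We first replace $\chi^{-1/2}(s)$, which has branch points, by the meromorphic function
$$
G(s)=\Gamma(w)(\pi i)^{-w},\qquad w=u+iv=\hf(s+\hf),
$$
where $\log(\pi i)=\log\pi+\hf\pi i$. For $\sigma\ge\hf$, taking real parts in (3) gives
$$
G(s)\ll|w/\pi|^{u-1/2}\exp\bigl\{v(\hf\pi-\arg w)-u\bigr\}.
$$
If $v>0$, the expression in braces is $v\arctan(u/v)-u\le0$. If $v\le0$, it is at most $\hf\pi v\le0$. Hence
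\begin{equation}
G(s)\ll\Bigl(\frac{|s+\hf|}{2\pi}\Bigr)^{(\sigma-1/2)/2}
\qquad(\sigma\ge\hf),
\tag{6}
\end{equation}
and moreover $G(\hf+it)\ll\ee^{-\pi|t|/4}$ for $t\le0$. For $\sigma=\hf$ and $t\ge2$ we have $w=\hf+iv$ with $v=\hf t$, and $\log w=\log v+\hf\pi i+1/(2iv)+O(v^{-2})$. Thus (3) yields
$$
G(\hf+it)=\sqrt2\,\ee^{-\pi i/4}\Bigl(\frac t{2\pi\ee}\Bigr)^{it/2}
\bigl(1+O(1/t)\bigr).
$$
By (4) and (5), it follows that
$$
G(\hf+it)\zeta(\hf+it)=\sqrt2\,\ee^{-\pi i/8}Z(t)+O(t^{-3/4}\log t)
\qquad(t\ge2).
$$
The integral of the left-hand side over $-T\le t\le2$ is $O(1)$, by (5) and the exponential decay of $G$. Therefore
\begin{equation}
\int_{1/2-iT}^{1/2+iT}G(s)\zeta(s)\dd s
=i\sqrt2\,\ee^{-\pi i/8}\int_0^TZ(t)\dd t+O(T^{1/4}\log T).
\tag{7}
\end{equation}
Now put
$$
x=\sqrt{\frac T{2\pi}},\qquad N=[x]-1,\qquad
A(s)=\sum_{n\le N}n^{-s},\qquad B(s)=\zeta(s)-A(s),
$$
and write the left-hand side of (7) as $I_A+I_B$, according to $\zeta=A+B$. We must show that both parts are $\ll T^{1/4}\log T$.

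\medskip
In $I_A$ we move to the left, using the rectangle with vertices $\hf\pm iT$ and $\hf-2K\pm iT$, where $K$ is a positive integer. The relation $\Gamma(w+1)=w\Gamma(w)$ reads
\begin{equation}
G(s)=\frac{2\pi i}{s+\hf}\,G(s+2).
\tag{8}
\end{equation}
On the left side of the rectangle, (8) and (6) give
$$
|G(s)|=|G(\hf+it)|\prod_{j=1}^K\frac{2\pi}{|1-2j+it|}\ll\frac{(2\pi)^K}{K!},
$$
while $|A(s)|\le N^{2K+1}$. So the integral over this side tends to zero as $K\to\infty$ with $T$ fixed.

On the lines $t=\pm T$ we have $G(s)\ll x^{\sigma-1/2}$ for $\hf\le\sigma\le\frac52$, by (6). On these lines the factor in (8) has modulus at most $2\pi/T=x^{-2}$, so the same bound, with the same constant, holds for all $\sigma\le\hf$. Since $\log(x/n)\ge(x-n)/x$ and $x-N\ge1$, the horizontal sides contribute
\begin{align*}
&\ll\sum_{n\le N}\int_{-\infty}^{1/2}x^{\sigma-1/2}n^{-\sigma}\dd\sigma
=\sum_{n\le N}\frac1{\sqrt n\,\log(x/n)}\\
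&\le\sum_{n\le N}\Bigl(\frac1{\sqrt n}+\frac{\sqrt n}{x-n}\Bigr)
\ll\sqrt x\,\log x.
\end{align*}

The poles of $G$ are the points $s=-\hf-2k$ $(k=0,1,2,\dots)$. They are simple, with residues $2(-\pi i)^k/k!$. Hence the residues of $G(s)n^{-s}$ add up to
\begin{equation}
2\sqrt n\sum_{k=0}^\infty\frac{(-\pi in^2)^k}{k!}
=2\sqrt n\,\ee^{-\pi in^2}=2(-1)^n\sqrt n.
\tag{9}
\end{equation}
Letting $K\to\infty$, we obtain
\begin{equation}
I_A=4\pi i\sum_{n\le N}(-1)^n\sqrt n+O(\sqrt x\,\log x)\ll T^{1/4}\log T,
\tag{10}
\end{equation}
because an alternating sum whose terms increase in modulus is no larger in modulus than its last term.

\medskip
In $I_B$ we move to the right, using the triangle with vertices $\hf\pm iT$ and $\hf(T+1)$. The only pole of $G(s)B(s)$ inside it is $s=1$, with the constant residue $G(1)$. On the two slanted sides $|t|=T+1-2\sigma$, so that
$$
|s+\hf|\le T+\tfrac32-\sigma=2\pi N^2+h-\sigma,
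$$
say. Here $0<h\ll N$, since $2\pi N^2<T<2\pi(N+2)^2$. On these sides (6) therefore gives
\begin{equation}
G(s)\ll N^{\sigma-1/2}.
\tag{11}
\end{equation}
Indeed, this is immediate if $\sigma\ge h$, and if $\sigma<h$ we lose at most a factor $(1+h/N^2)^h\le\exp(h^2/N^2)\ll1$.

Let $c=1+1/\log T$. On the parts of the slanted sides where $\sigma\le c$ we have $|t|\asymp T\asymp N^2$ and $N^{1-\sigma}\gg1$. From (5) and the trivial bound $|A(s)|\le(1+N^{1-\sigma})\sum_{n\le N}1/n$ we get
$$
B(s)\ll N^{1-\sigma}\log T\qquad(\hf\le\sigma\le c).
$$
On the remaining parts
$$
|B(s)|\le\sum_{n>N}n^{-\sigma}\le\frac{N^{1-\sigma}}{\sigma-1}
\qquad(\sigma\ge c).
$$
Multiplying by (11) and noting that $|\mathrm ds|=\sqrt5\,|\mathrm d\sigma|$, we find that
\begin{equation}
I_B\ll1+\sqrt N\Bigl(\log T+\int_c^T\frac{\mathrm d\sigma}{\sigma-1}\Bigr)
\ll T^{1/4}\log T.
\tag{12}
\end{equation}
The Theorem follows from (7), (10) and (12). \hfill$\square$

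\medskip
The exponent $\frac14$ cannot be lowered. By considerably longer arguments, Korolev [9] and Jutila [7], [8] proved that the integral in (2) is both $O(T^{1/4})$ and $\Omega_\pm(T^{1/4})$. These finer results are not recovered here. The error term $O(T^{1/4}\log T)$ also appears, for Dirichlet $L$-functions of fixed modulus, in Bober, Ge and Milinovich [1, Theorem 1.1]. Thus the contribution of this note is the proof and not the estimate.

\bigskip
{\bf Note}. The alternating sum in (10) is the source of cancellation found by Ivi\'c. In [4], and in the variant [5, Theorem 6], it comes from the saddle points $t=2\pi n^2$, and the sum over $n$ is cut into five ranges according to their position. The approximate functional equation used there can be avoided by moving to a line $\sigma>1$ with the help of (5). This is done in Titchmarsh [10, \S10.5], where the outcome is $O(T^{7/8})$, and for a cubic moment in [6]. To reach the exponent $\frac14$ in that way, one still needs a saddle point lemma that is uniform near the endpoints. In the proof above, the exponential series (9) takes the place of that lemma. The terms with $n$ close to $x$ need no separate treatment, because the triangle is steep enough for (11) to hold.

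Several of the devices are borrowed. Jutila [7] multiplies $Z(t)$ by a factor $1+O(1/t)$ in order to make its Laplace transform tractable, and (7) is a step of the same kind. The computation (9) is the one behind the Cahen--Mellin integral for $\ee^{-z}$, whose use for $\zeta(s)$ on the critical line, with $z$ near the imaginary axis, goes back to Hardy and Littlewood (see [2]). Sending the initial terms of a Dirichlet series to the left and the others to the right is familiar from the proof of the truncated Perron formula [10, Lemma 3.12].

\end{document}
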